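\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,text={160mm,235mm},centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\upshape}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy types of Stein domains in $\C^2$]
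{Every finite 2-complex has the homotopy type of a compact Stein domain in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In 2013, Gompf found a smoothly bounded strictly pseudoconvex domain in $\C^2$ that is homotopy equivalent to the 2-sphere.
  We show that every finite connected 2-complex is realized by such a domain.
  In fact, every finite group presentation with at least one generator comes from a Stein handlebody in $\C^2$, with no additional handles, and a presentation for the complement can be prescribed at the same time.
  We also prove a version for other complex surfaces, and deduce that every locally connected continuum of dimension at most two has the shape of a Stein compact set in~$\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Andreotti and Frankel, a Stein manifold of complex dimension $d$ has the homotopy type of a $d$-dimensional complex~\cite{AF}.
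The converse problem asks which complexes are realized by domains in $\C^d$ itself.
We consider it for \emph{Stein domains} in $\C^d$, by which we mean closures of bounded, connected, strictly pseudoconvex open sets with smooth boundary.
For $d\ge 3$, all finite connected $d$-complexes occur, by the embedding theorem of Stallings~\cite{St} and the work of Eliashberg~\cite{El}.

For $d=2$, Eliashberg's construction meets a framing obstruction, and gauge theory shows that the obstruction is real.
For instance, a Stein domain in $\C^2$ contains no smoothly embedded 2-sphere that is homologically essential in the domain.
Forstneri\v c conjectured that no domain of holomorphy in $\C^2$ is even homotopy equivalent to~$S^2$ (see~\cite[\S3]{G13}).
Gompf disproved this, first by open sets of infinite smooth topology~\cite{G05} and then by a compact Stein domain~\cite[Corollary~3.4]{G13}.

Our main result solves the realization problem for compact Stein domains in~$\C^2$.
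Regard $S^4$ as $\C^2\cup\{\infty\}$.

\begin{theoremalpha}
  \label{theorem:main}
  Every finite connected 2-complex is simple homotopy equivalent to a Stein domain in~$\C^2$.
  More precisely, for finite connected 2-complexes $K$ and $K'$, the following are equivalent.
  \begin{enumerate}
    \item There is a Stein domain $W\subset\C^2$ such that $W$ and $S^4\sm\inte W$ are simple homotopy equivalent to $K$ and $K'$ respectively.
    \item $H_1(K')\cong H^2(K)$ and $H_2(K')\cong H^1(K)$.
  \end{enumerate}
\end{theoremalpha}

In particular, every finitely presented group is the fundamental group of a Stein domain in~$\C^2$.

Below we state two refinements, relate them to earlier work, and give applications.
Manifolds are smooth and homology has integer coefficients.

\subsubsection*{Prescribed handles and other complex surfaces}

A handle decomposition with one 0-handle, $n$ 1-handles and $m$ 2-handles determines a presentation with $n$ generators and $m$ relators, the latter defined up to conjugacy.
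Call two presentations
\[
  P=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_m\rangle,\qquad
  Q=\langle y_1,\ldots,y_m\mid s_1,\ldots,s_n\rangle
\]
\emph{dual} if the exponent sum of $x_j$ in $r_i$ equals that of $y_i$ in $s_j$ for all $i$ and~$j$.
Every finite presentation has a dual.
Theorem~\ref{theorem:main} follows from the next result, which determines exactly the presentations that occur.
A \emph{Stein handlebody} is a Stein domain with a handle decomposition of the kind produced by Eliashberg's construction; see Section~\ref{section:handlebodies}.

\begin{theoremalpha}
  \label{theorem:presentations}
  Let $P$ and $Q$ be dual presentations as above.
  If $n\ge1$ or $m=0$, there is a Stein handlebody $W\subset\C^2$ with presentation $P$ such that $S^4\sm\inte W$ is a 2-handlebody with presentation~$Q$.
  If $n=0$ and $m\ge1$, no Stein domain in $\C^2$ is a 2-handlebody with presentation~$P$.
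\end{theoremalpha}

The last assertion is an observation of Gompf~\cite[\S3]{G13}.
Our contribution is that it is the only restriction.

In a general complex surface, the homotopy class of the inclusion can be prescribed as well.

\begin{theoremalpha}
  \label{theorem:surfaces}
  Let $X$ be a connected complex surface which is closed or is diffeomorphic to the interior of a compact manifold.
  Let $K$ be a finite connected 2-complex, and let $f\colon K\to X$ be a map that is surjective on fundamental groups.
  Then there are a Stein domain $W\subset X$ and a simple homotopy equivalence $K\to W$ which is homotopic to $f$ in~$X$.
\end{theoremalpha}

For example, every class in $H_2(\C P^2)$ is carried by a Stein domain homotopy equivalent to~$S^2$.
The surjectivity hypothesis cannot be dropped; see Example~\ref{example:surjectivity}.

\subsubsection*{Comparison with earlier constructions}

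Stein neighborhoods of real surfaces are studied in~\cite{Fo}.
Gompf's topological theory~\cite{G05,G20} turns the interior of any embedded 2-handlebody into a Stein open set.
It uses Freedman's work, and the resulting sets are typically not interiors of compact smooth manifolds.
Gompf's smooth theory~\cite{G13}, on which we rely, gives compact domains.
Besides the homotopy 2-sphere, he constructs contractible domains in $\C^2$ from Andrews-Curtis trivial presentations~\cite[Example~3.2]{G13}.
That hypothesis is used to recognize the double of the handlebody as~$S^4$.

If the Stein condition is omitted, the realization of 2-complexes in $\R^4$ up to simple homotopy is due to Stallings~\cite{St}; see also~\cite{DR}.
Huck~\cite{Hu}, Quinn~\cite{Qu} and Lickorish~\cite{L03,L04} studied the possible complements.
We use Lickorish's description of splittings of $S^4$ by pairs of unlinks.

The idea of removing Eliashberg's framing obstruction without changing the homotopy type is due to Akbulut and Matveyev~\cite{AM}.
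It was developed by Akbulut and Yasui~\cite{AY}, and applied inside complex surfaces in~\cite[\S5]{G13}.
These constructions introduce new pairs of 1- and 2-handles.
Combined with Stallings' theorem, they offer another route to the first sentence of Theorem~\ref{theorem:main}, although we know of no place where this is carried out.
For Theorem~\ref{theorem:presentations}, new handles are not allowed, and the complement has to be controlled too.

\subsubsection*{Methods of the proof}

A presentation records only the homotopy classes of the attaching circles, so we are free to choose their isotopy classes.
We need this choice to do two things.
To embed the handlebody in $S^4$, we want the attaching circles to form an unlink when the dotted circles are erased.
To make it Stein, we want them to have large Thurston-Bennequin numbers.
In $S^3$ these demands are incompatible, but a single 1-handle reconciles them.
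The positive braid $\sigma_1\cdots\sigma_{p-1}$, closed up through the 1-handle, has Thurston-Bennequin number $p-1$, and it becomes an unknot when the dotted circle is erased.
We band two oppositely oriented copies of it to each attaching circle.
This changes neither the presentation of the handlebody nor that of its complement.
For large $p$, there is enough room to adjust both the framings and the Chern numbers, and Gompf's isotopy theorem finishes the argument.

The construction changes the diffeomorphism type of the handlebody.
It does not decide whether a given 4-manifold, or a given 3-manifold, has a pseudoconvex embedding in~$\C^2$.

\subsubsection*{Applications to fundamental groups and Stein compact sets}

A compact subset of $\C^2$ is a \emph{Stein compact set} if it has a basis of Stein open neighborhoods.

\begin{theoremalpha}
  \label{theorem:applications}
  \leavevmode
  \begin{enumerate}
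    \item Every balanced presentation of the trivial group, whether Andrews-Curtis trivial or not, is the presentation of a contractible Stein handlebody in~$\C^2$.
    \item There is a Stein handlebody in $\C^2$, with two 1-handles and two 2-handles, whose fundamental group contains every finitely presented group.
    \item Every locally connected metric continuum of dimension at most two has the shape of a Stein compact set in~$\C^2$.
  \end{enumerate}
\end{theoremalpha}

\begin{proof}
  Part~(1) follows from Theorem~\ref{theorem:presentations}, since a simply connected finite 2-complex of Euler characteristic one is contractible.
  For~(2), apply Theorem~\ref{theorem:presentations} to a two-generator, two-relator presentation of a group that contains all finitely presented groups.
  Such a presentation exists by a theorem of MacManus and Vankov~\cite[Theorem~A]{MV}.

  For~(3), we iterate Theorem~\ref{theorem:surfaces}, as is done with Stallings' theorem in higher dimensions (cf.~\cite{HI}).
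  Let $Z$ be the continuum.
  Choose finite open covers $\mathcal U_0,\mathcal U_1,\ldots$ with mesh tending to zero, each refining the previous one, such that no point lies in more than three members of one cover.
  By passing to components, we may take all members to be connected, hence path connected.
  The nerve $K_k$ of $\mathcal U_k$ is a finite connected complex of dimension at most two.
  Any edge loop in $K_k$ is realized up to homotopy by a loop in $Z$ that runs through the corresponding members of the cover.
  Thus the canonical map $Z\to K_k$ is surjective on $\pi_1$.
  So is the projection $K_{k+1}\to K_k$, through which it factors up to homotopy.

  Realize $K_0$ by a Stein domain $W_0\subset\C^2$.
  Given $W_k\simeq K_k$, apply Theorem~\ref{theorem:surfaces} to $K_{k+1}\to K_k\simeq\inte W_k$ to obtain $W_{k+1}\subset\inte W_k$.
  The inverse sequences $(K_k)$ and $(W_k)$ are isomorphic in the homotopy category.
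  Hence the Stein compact set $\bigcap_k W_k$ has the shape of~$Z$.
\end{proof}

Section~\ref{section:handlebodies} collects what we need about handlebodies and Stein structures.
Theorems~\ref{theorem:main}, \ref{theorem:presentations} and~\ref{theorem:surfaces} are proved in Section~\ref{section:proofs}.

\section{Handlebodies and Stein structures}
\label{section:handlebodies}

\begin{convention}
  A \emph{2-handlebody} is a compact oriented 4-manifold with a decomposition into one 0-handle and some 1- and 2-handles.
  An unlink in $S^3$ is always oriented and equipped with disjoint spanning disks.
  A Stein domain in a complex surface is a compact codimension zero submanifold which, with the inherited complex structure, is a regular sublevel set of an exhausting strictly plurisubharmonic function on a Stein surface.
\end{convention}

We use dotted circle notation; see~\cite[\S5.4]{GS}.

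\begin{definition}
  \label{definition:diagram}
  A \emph{diagram} $(U,L)$ consists of an unlink $U=U_1\cup\cdots\cup U_n$ in $S^3$ and an oriented link $L=L_1\cup\cdots\cup L_m$ in $S^3\sm U$, with integer framings $f_1,\ldots,f_m$.
  Let $H=H(U)$ be obtained from $D^4$ by pushing in the spanning disks of $U$ and removing their open tubular neighborhoods.
  Let $N(U,L)$ be the result of attaching 2-handles to $H$ along~$L$.
\end{definition}

The manifold $H$ is a 0-handle with $n$ 1-handles, and $\partial H$ is the zero surgery on~$U$.
Every 2-handlebody has the form $N(U,L)$.
The spanning disks determine a basis $x_1,\ldots,x_n$ of the free group $\pi_1(S^3\sm U)=\pi_1(H)$.
We denote by $P(U,L)$ the presentation on these generators whose relators are the conjugacy classes of the~$L_i$.
Its 2-complex is simple homotopy equivalent to $N(U,L)$.

\begin{example}[Splittings of $S^4$ \cite{L03,L04}]
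  \label{example:splitting}
  Suppose that $L$ is also an unlink and that all framings are zero.
  Write $S^4=B_-\cup_{S^3}B_+$.
  Push the disks of $U$ into $B_-$ and those of $L$ into~$B_+$.
  Remove a neighborhood of the first family from $B_-$, and add a neighborhood of the second.
  This embeds $N(U,L)$ in~$S^4$.
  By symmetry, the closure of the complement is $N(L,U)$ up to orientation, where now $L$ is dotted and $U$ has zero framings.
  Note that the embedding of $H$ does not depend on~$L$.
\end{example}

Next we recall Gompf's standard form~\cite[\S2]{G98}, written in dotted circle notation.
Draw the front of a Legendrian tangle in a rectangle, with matching endpoints on the left and right sides.
Join matching endpoints by nested planar arcs that pass above the rectangle.
Divide these closing arcs into $n$ consecutive, possibly empty, groups, and let $U_j$ encircle the $j$th group.
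We number the groups from the inside, so $U_1$ encircles the arcs that join the highest endpoints.
A diagram obtained in this way is in \emph{standard form}.
It describes a Legendrian link in $\partial H$ with
\begin{equation}
  \label{equation:invariants}
  \begin{aligned}
    \tb(L_i)&=(\text{writhe of }L_i)-\#\{\text{left cusps of }L_i\},\\
    \rot(L_i)&=\tfrac12\bigl(\#\{\text{downward cusps of }L_i\}-\#\{\text{upward cusps of }L_i\}\bigr).
  \end{aligned}
\end{equation}
Adding a zigzag is a smooth isotopy.
It lowers $\tb$ by one, and changes $\rot$ by $+1$ or $-1$ as we choose.

Every diagram can be put in standard form by an ambient isotopy of~$S^3$.
Indeed, thicken the spanning disks of $U$ and join them to form a ball which $L$ meets in parallel strands.
The part of $L$ in the complementary ball is a tangle, and it can be made Legendrian by an isotopy that fixes its endpoints.

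We use the following two theorems.

\begin{theorem}[Eliashberg \cite{El}, Gompf {\cite[Proposition~2.3]{G98}}]
  \label{theorem:eliashberg}
  The manifold $H$ has a standard Stein structure $J_H$ and a standard complex trivialization $\tau$ of its tangent bundle, with the following property.
  If $(U,L)$ is in standard form and $f_i=\tb(L_i)-1$ for all $i$, then $J_H$ extends to a Stein structure on $N(U,L)$.
  Its first Chern class relative to $\tau$ takes the value $\rot(L_i)$ on the core of the $i$th 2-handle.
\end{theorem}

Following~\cite{G13}, a Stein domain with a handle decomposition of this kind is called a \emph{Stein handlebody}.

\begin{theorem}[Gompf {\cite[Theorem~2.1]{G13}}]
  \label{theorem:gompf}
  Let $(N,J)$ be a compact Stein handlebody smoothly embedded in a complex surface~$X$.
  Suppose that the complex structure inherited from $X$ is homotopic to $J$ through almost complex structures.
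  Then, after a compactly supported ambient isotopy, the inherited complex structure makes $N$ a Stein handlebody with the same diagram.
\end{theorem}

It is convenient to combine these into a numerical criterion.
Suppose that $H$ is embedded in a complex surface $X$, preserving orientation.
The space of complex structures on $\R^4$ that induce a given orientation is homotopy equivalent to $S^2$, and $H$ is homotopy equivalent to a graph.
So the complex structure of $X$ is homotopic to an almost complex structure $J$ that equals $J_H$ on~$H$.
Fix one such $J$, and put
\begin{equation}
  \label{equation:rho}
  \rho=c_1(J,\tau)\in H^2(X,H).
\end{equation}

\begin{lemma}
  \label{lemma:criterion}
  Let $(U,L)$ be in standard form.
  Suppose that the embedding of $H$ extends to $N(U,L)$, and let $D_i\subset X$ be the core of the $i$th 2-handle.
  If
  \[
    \tb(L_i)=f_i+1\quad\text{and}\quad \rot(L_i)-\langle\rho,[D_i]\rangle\in\{0,1\}
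  \]
  for all $i$, then a compactly supported ambient isotopy carries $N(U,L)$ to a Stein handlebody in~$X$ with the same diagram.
\end{lemma}

\begin{proof}
  Let $J'$ be the Stein structure on $N=N(U,L)$ given by Theorem~\ref{theorem:eliashberg}.
  It agrees with $J$ on~$H$.
  After trivializing the real tangent bundle over $D_i$, the restrictions of $J$ and $J'$ to $D_i$ combine to give a map $S^2\to S^2$, say of degree~$d_i$.
  The relative Chern numbers of $J$ and $J'$ on $D_i$ differ by $\pm2d_i$; see~\cite[\S2]{G13}.
  By hypothesis this difference has absolute value at most one, so $d_i=0$.
  Since $N$ deformation retracts to $H\cup\bigcup_iD_i$, the structures $J|_N$ and $J'$ are homotopic.
  Now apply Theorem~\ref{theorem:gompf}.
\end{proof}

\section{Proof of the main results}
\label{section:proofs}

Subsections~\ref{subsection:replacement}--\ref{subsection:raising} concern links in $S^3$ only.
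We apply them to $\C^2$ in Subsection~\ref{subsection:plane}, and to other complex surfaces in Subsection~\ref{subsection:surfaces}.

\subsection{Replacing an arc}
\label{subsection:replacement}

A properly embedded arc in a 3-ball is \emph{unknotted} if it is boundary parallel, all other arcs being ignored.

\begin{definition}
  \label{definition:replacement}
  Let $(U,L)$ be a diagram.
  Let $B\subset S^3$ be a 3-ball that meets $U$ in properly embedded arcs and meets $L$ in one unknotted arc~$\alpha$.
  Let $\alpha'\subset B\sm U$ be another arc which is unknotted in $B$ and agrees with $\alpha$ near its endpoints.
  Suppose that the cycle $\alpha'-\alpha$ is null-homologous in $B\sm U$.
  We say that $L'=(L\sm\alpha)\cup\alpha'$, with the same framing integers as $L$, is obtained from $L$ by a \emph{replacement}.
  The replacement is \emph{simple} if $B\cap U$ is a single unknotted arc contained in~$U_1$.
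\end{definition}

\begin{lemma}
  \label{lemma:replacement}
  Let $L'$ be obtained from $L$ by a replacement in~$B$.
  \begin{enumerate}
    \item There is an isotopy of $S^3$, supported in $B$, from the identity to a diffeomorphism $\phi$ with $\phi(L')=L$.
    For each $j$, the knot $\phi(U_j)$ is homotopic to $U_j$ in $S^3\sm L$.
    \item If the replacement is simple, then $\alpha$ and $\alpha'$ are homotopic rel endpoints in $B\sm U$.
    In particular, $P(U,L')=P(U,L)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Two unknotted arcs with the same endpoints are ambient isotopic rel~$\partial B$.
  This gives~$\phi$.
  Close up $\alpha$ and $\alpha'$ by one arc outside $B$, obtaining knots $\widehat\alpha$ and~$\widehat\alpha'$.
  Let $u$ be a component of $B\cap U$, and close it up by an arc in $\partial B\sm\partial\alpha$ to a loop~$\widehat u$.
  Then
  \[
    \lk(\phi(\widehat u),\widehat\alpha)=\lk(\widehat u,\widehat\alpha')=\lk(\widehat u,\widehat\alpha),
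  \]
  where the second equality holds because $\alpha'-\alpha$ bounds a chain in $(\inte B)\sm U$.
  The group $\pi_1(B\sm\alpha)$ is infinite cyclic and is detected by the linking number with~$\widehat\alpha$.
  Hence $\phi(u)$ and $u$ are homotopic rel endpoints in $B\sm\alpha$.
  This proves~(1).

  In case~(2), the group $\pi_1(B\sm U)$ is infinite cyclic, so the null-homologous loop $\alpha'-\alpha$ is null-homotopic.
\end{proof}

Suppose that $L$ is an unlink.
Then so is $L'$, with the spanning disks transported by $\phi^{-1}$, and Lemma~\ref{lemma:replacement}(1) says that
\begin{equation}
  \label{equation:complement}
  P(L',U)=P(L,U).
\end{equation}
Thus no replacement changes the presentation of the complement in Example~\ref{example:splitting}, and a simple replacement changes neither presentation.
An isotopy of $L$ in $S^3\sm U$ also preserves both.

\subsection{Links that realize dual presentations}
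\label{subsection:dual}

The next lemma is essentially due to Lickorish~\cite{L03,L04}.
We include a proof of the form we need.

\begin{lemma}
  \label{lemma:dual}
  If $P$ and $Q$ are dual presentations, there are disjoint unlinks $U$ and $L$ in $S^3$ with $P(U,L)=P$ and $P(L,U)=Q$.
\end{lemma}

\begin{proof}
  Start with an unlink $U\cup L$ of $n+m$ components.
  Change crossings between $U$ and $L$ until $\lk(L_i,U_j)$ is the exponent sum of $x_j$ in $r_i$ for all $i$ and~$j$.
  Each of $U$ and $L$ is still an unlink; choose spanning disks for them.
  Now $L_i$ represents $r_i$ modulo the commutator subgroup of $\pi_1(S^3\sm U)$.
  Since $P$ and $Q$ are dual, $U_j$ represents $s_j$ modulo the commutator subgroup of $\pi_1(S^3\sm L)$.

  We claim that a replacement can multiply the class of $L_i$ by any element of the form $g[x_a,x_b]^{\pm1}g^{-1}$.
  Take the basepoint on~$L_i$.
  Choose paths from it to $U_a$ and $U_b$ that determine the based meridians $gx_ag^{-1}$ and $gx_bg^{-1}$.
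  By general position, their union is an embedded arc which meets $U\cup L$ only at the basepoint and at its two ends.
  A regular neighborhood $B$ of this arc meets $L$ in one unknotted arc $\alpha$, and meets $U$ in two arcs.
  Insert the commutator of the two meridians, or its inverse, into $\alpha$, and perturb the result to an embedded arc in $B\sm U$.
  Crossing changes of this arc with itself, performed away from $U$, make it unknotted in $B$ and preserve its homotopy class in $B\sm U$.
  The resulting arc $\alpha'$ defines the required replacement.

  Such elements generate the commutator subgroup.
  So finitely many replacements on $L$ give $P(U,L)=P$.
  Now exchange the roles of $U$ and $L$, and perform replacements on $U$ until $P(L,U)=Q$.
  By~\eqref{equation:complement}, with the roles exchanged, these do not alter $P(U,L)$.
\end{proof}

\subsection{Raising the Thurston-Bennequin numbers}
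\label{subsection:raising}

The following proposition is the main step.
It is here that we need a 1-handle.

\begin{proposition}
  \label{proposition:raising}
  Let $(U,L)$ be a diagram in standard form with $n\ge1$, and let $\rho_1,\ldots,\rho_m$ be integers.
  By isotopies in $S^3\sm U$ and simple replacements, $L$ can be changed to a link $L'$ in standard form such that
  \[
    \tb(L_i')=f_i+1\quad\text{and}\quad\rot(L_i')\in\{\rho_i,\rho_i+1\}
    \qquad\text{for all }i.
  \]
\end{proposition}

\begin{proof}
  We treat one component $L_i$ at a time, leaving the others fixed.
  This suffices, because by~\eqref{equation:invariants} the invariants of a component depend only on its own front.

  Within the rectangle, push a finger of $L_i$ above the rest of the front, and make $L_i$ Legendrian again by a small isotopy.
  Then there is a smooth point $q$ on the front of $L_i$ such that no part of the front lies directly above~$q$.
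  Let $t$ and $r$ be the values of $\tb(L_i)$ and $\rot(L_i)$ at this stage.

  Fix an integer $p\ge2$.
  Enlarge the rectangle upwards, and draw $2p$ new strands from its left side to its right side, above the old front and without cusps.
  Let the lower $p$ strands form the braid $\sigma_1\cdots\sigma_{p-1}$, so that one of them crosses each of the other $p-1$ once.
  Let the upper $p$ strands form another copy of this braid.
  Close up the new strands by $2p$ innermost closing arcs, and include these in the group encircled by~$U_1$.
  We obtain two knots, $A_-$ from the lower strands and $A_+$ from the upper ones.
  Their projections are disjoint from each other and from the projection of~$L$.

  Orient $A_-$ in the horizontal direction opposite to that of $L_i$ at $q$, and orient $A_+$ opposite to~$A_-$.
  In a front, a crossing of two strands that travel in the same horizontal direction is positive.
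  Hence
  \[
    \tb(A_\pm)=p-1,\qquad\rot(A_\pm)=0,\qquad\lk(A_-,U_1)+\lk(A_+,U_1)=0.
  \]

  Two adjacent, oppositely directed strands of a front can be \emph{pinched}: remove a short segment from each, and join the four ends by a right cusp and a left cusp that face each other.
  Smoothly, this is an oriented band sum along a planar band.
  One of the two cusps is traversed upwards and the other downwards.
  Let the lowest strand of $A_-$ dip down to $q$, and pinch it with $L_i$ there.
  Also pinch the highest strand of $A_-$ with the lowest strand of $A_+$, away from the crossings.
  This joins $L_i$, $A_-$ and $A_+$ into one knot $L_i(p)$.
  By~\eqref{equation:invariants},
  \begin{equation}
    \label{equation:gain}
    \tb(L_i(p))=t+2(p-1)-2,\qquad\rot(L_i(p))=r.
  \end{equation}

  We check that $L_i(p)$ is obtained from $L_i$ by a simple replacement.
  The closed braids $A_-$ and $A_+$ are concentric, with $A_+$ inside, and they enclose no part of the projection of~$L$.
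  Choose a disk $\Delta$ in the plane that contains both of them and the two bands, and meets the projection of $L$ only in a short arc $\alpha$ through~$q$.
  The circle $U_1$ passes over the new closing arcs, turns in the central region, and returns under them.
  So we may choose $\Delta$ to meet the projection of $U$ in a single embedded arc, belonging to~$U_1$.
  Let $B$ be the product of $\Delta$ with a long interval in the direction of projection.
  Then $B\cap U$ and $B\cap L=\alpha$ are unknotted arcs.
  The arc $\alpha'=B\cap L_i(p)$ is the connected sum of $\alpha$ with $A_-$ and~$A_+$.
  The closure of $\sigma_1\cdots\sigma_{p-1}$ is the unknot, so $\alpha'$ is unknotted in~$B$.
  Finally, $H_1(B\sm U)\cong\Z$ is detected by the linking number with $U_1$, and the class of $\alpha'-\alpha$ is $\lk(A_-,U_1)+\lk(A_+,U_1)=0$.
  Thus the replacement is simple.

  The numbers $t$ and $r$ do not depend on~$p$.
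  By~\eqref{equation:gain}, we can choose $p$ so large that
  \[
    s:=\tb(L_i(p))-f_i-1\ \ge\ |\rho_i-r|+1.
  \]
  Add $s$ zigzags to $L_i(p)$.
  Its Thurston-Bennequin number becomes $f_i+1$, and its rotation number can be made any of $r-s,r-s+2,\ldots,r+s$.
  This list contains $\rho_i$ or $\rho_i+1$.
\end{proof}

\subsection{Stein domains in \texorpdfstring{$\C^2$}{C2}}
\label{subsection:plane}

\begin{proof}[Proof of Theorem~\ref{theorem:presentations}]
  If $n=m=0$, take the round ball.
  Suppose that $n\ge1$.
  Choose $(U,L)$ by Lemma~\ref{lemma:dual}, give $L$ zero framings, and put the diagram in standard form.
  Embed $H$ in $S^4$ as in Example~\ref{example:splitting}.
  Choose $\infty$ in the interior of the pushed-in disk bounded by~$U_1$.
  Identify $S^4\sm\{\infty\}$ with $\C^2$ so that the embedding of $H$ preserves orientation.

  Let $\rho\in H^2(\C^2,H)$ be the class~\eqref{equation:rho}.
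  The boundary map $H_2(\C^2,H)\to H_1(H)$ is an isomorphism.
  Let $\rho_i$ be the value of $\rho$ on the class with boundary~$[L_i]$.
  Apply Proposition~\ref{proposition:raising} with these integers to obtain~$L'$.
  By Lemma~\ref{lemma:replacement} and~\eqref{equation:complement}, $L'$ is a zero-framed unlink with
  \[
    P(U,L')=P,\qquad P(L',U)=Q.
  \]

  Example~\ref{example:splitting} extends our embedding of $H$ to an embedding of $N(U,L')$ in $S^4$.
  Its image misses $\infty$, and the closure of its complement is $N(L',U)$.
  Since $L_i'$ is homotopic to $L_i$ in $H$, the class $\rho$ takes the value $\rho_i$ on the core of the $i$th 2-handle.
  By Lemma~\ref{lemma:criterion}, a compactly supported isotopy of $\C^2$ carries $N(U,L')$ to a Stein handlebody~$W$.
  The isotopy extends to $S^4$, so $S^4\sm\inte W$ is diffeomorphic to $N(L',U)$.

  For completeness, we recall Gompf's argument for the case $n=0$, $m\ge1$.
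  Suppose that a Stein domain $W\subset\C^2$ has such a handle decomposition.
  The complement of the open 0-handle in $S^4$ is a standard 4-ball, in which each attaching circle bounds the core of its 2-handle.
  So the attaching circles are slice knots.
  A core and a slice disk in the 0-handle form a smoothly embedded sphere that is homologically essential in~$W$.
  It has self-intersection zero, since it lies in~$\C^2$.
  But a homologically essential embedded sphere in a Stein surface has self-intersection at most $-2$; see \cite{LM} and~\cite[\S11.4]{GS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Alexander duality shows that (1) implies~(2).

  Assume~(2).
  Collapse maximal trees, so that $K$ and $K'$ become presentation complexes.
  The following operations preserve the simple homotopy type: Nielsen transformations of the generators, Nielsen transformations of the relators, and the addition of a new generator together with a relator equal to it.
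  The first two allow us to put the exponent sum matrices in Smith normal form.

  Let the nonzero diagonal entries for $K$ be $a$ ones followed by $d_1,\ldots,d_k>1$.
  Then $K$ has $a+k+b_1(K)$ generators and $a+k+b_2(K)$ relators.
  By~(2) and the universal coefficient theorem, $H_1(K')$ and $H_1(K)$ have isomorphic torsion subgroups, $b_1(K')=b_2(K)$, and $b_2(K')=b_1(K)$.
  Thus the nonzero entries for $K'$ are some number $a'$ of ones followed by the same $d_1,\ldots,d_k$.
  Using the third operation, arrange that $a=a'\ge1$.
  The two matrices are now transposes of each other.
  So the presentations are dual, and Theorem~\ref{theorem:presentations} gives~(1).

  Finally, for any $K$, the complex of a dual presentation is a $K'$ satisfying~(2).
  This proves the first sentence of the theorem.
\end{proof}

\subsection{Stein domains in other complex surfaces}
\label{subsection:surfaces}

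We first realize the given map by a smooth handlebody.
This is a 4-dimensional form of Stallings' theorem, proved by handle arguments of a familiar kind (compare~\cite{Qu}).

\begin{lemma}
  \label{lemma:stallings}
  Under the hypotheses of Theorem~\ref{theorem:surfaces}, there are a 2-handlebody $N_0\subset X$ and a simple homotopy equivalence $K\to N_0$ which is homotopic to $f$ in~$X$.
\end{lemma}

\begin{proof}
  Choose a compact codimension zero deformation retract of $X$, and a handle decomposition of it with one 0-handle.
  Let $H_0$ be the union of the 0- and 1-handles, and let $z_1,\ldots,z_g$ be the corresponding basis of $\pi_1(H_0)$.
  We may replace $K$ by any simple homotopy equivalent 2-complex.
  So assume that $K$ is a presentation complex with generators $x_1,\ldots,x_n$, and that $f$ sends $x_j$ to a loop $u_j(z)$ in~$H_0$.

  We first arrange that $f$ restricts to a homotopy equivalence from the 1-skeleton of $K$ to~$H_0$.
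  By surjectivity, there are words $w_l(x)$ with $f_*(w_l)=z_l$ in $\pi_1(X)$.
  Expand $K$ by adding generators $z_l'$ and relators $z_l'w_l^{-1}$, and extend $f$ so that it sends $z_l'$ to~$z_l$.
  Replace each generator $x_j$ by $x_j'=x_ju_j(z')^{-1}$.
  This change of basis preserves the simple homotopy type, and $f(x_j')$ is null-homotopic.
  Add $n$ canceling pairs of 1- and 2-handles to the handle decomposition, and include the new 1-handles in~$H_0$.
  Their loops are null-homotopic in $X$, so we can homotope $f$ to send $x_j'$ once over the $j$th of them.
  The restriction of $f$ to the 1-skeleton is now a homotopy equivalence to~$H_0$.

  Each 2-cell of $K$ determines an element of $\pi_2(X,H_0)$.
  By cellular approximation, this element is a product of $\pi_1(H_0)$-translates of cores of 2-handles and their inverses.
  We represent it by a properly embedded disk in $X\sm\inte H_0$ as follows.
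  Start with a small boundary parallel disk.
  For each factor, take a new parallel copy of the relevant core, with the relevant orientation.
  Form the boundary connected sum of these copies with the small disk, in the order of the factors, along arcs in $\partial H_0$ that represent the translating elements.
  Such arcs exist since $\pi_1(\partial H_0)=\pi_1(H_0)$.
  As $\partial H_0$ has dimension three, all arcs, for all 2-cells, can be chosen disjoint and with interiors missing the boundaries of the disks.
  So the resulting disks are disjointly embedded.

  Let $N_0$ be the union of $H_0$ and tubular neighborhoods of these disks.
  By construction, $f$ is homotopic rel the 1-skeleton to a map into $N_0$ which matches the 2-cells with the cores of the 2-handles of~$N_0$.
  This map is a simple homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}]
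  Take $N_0$ from Lemma~\ref{lemma:stallings}, oriented by~$X$.
  To a diagram of $N_0$, add a distant dotted circle $U_1$ with a zero-framed meridian.
  Call the new diagram $(U,L)$, put it in standard form, and let $N=N(U,L)$.
  The inclusion $N_0\subset N$ is a simple homotopy equivalence.
  Let $V$ be a thin tubular neighborhood of $U_1$ in $S^3$, disjoint from the rest of the diagram, and let $c\subset V$ be another meridian of~$U_1$.
  Attach a 2-handle along $c$ with framing zero to $H$ and to $N$, and call the results $H^+$ and~$N^+$.

  The manifold $N^+$ is the boundary connected sum of $N_0$ with $S^2\times D^2$.
  Since $S^2\times D^2$ embeds in a 4-ball, the embedding of $N_0$ in $X$ extends to~$N^+$.
  Insert a collar, and write
  \[
    N^+=H^+\cup(\partial H^+\times[0,1])\cup(\text{2-handles attached along }L\times1).
  \]
  Let $D_i$ be the core of the $i$th of these handles, extended by $L_i\times[0,1]$.
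  We identify $N$ with the union of $H$ and tubular neighborhoods of the~$D_i$.
  Let $\rho$ be the class~\eqref{equation:rho} for $H\subset X$.
  Apply Proposition~\ref{proposition:raising} with $\rho_i=\langle\rho,[D_i]\rangle$ to obtain~$L'$.
  We may take all intermediate links, and all isotopies in $S^3\sm U$, to avoid~$V$.
  In particular, $L'$ lies in $\partial H\cap\partial H^+$.

  Zero surgery on both $U_1$ and its meridian $c$ returns the solid torus $V$, rel boundary.
  So $\partial H^+$ is identified with the zero surgery on $U\sm U_1$, by a diffeomorphism that is the identity outside~$V$.
  The ball of a simple replacement misses $U\sm U_1$.
  By Lemma~\ref{lemma:replacement}(1), $L'$ and $L$ are therefore isotopic as framed links in~$\partial H^+$.
  Place the trace of this isotopy in the collar, and cap it off by the cores of the 2-handles.
  We obtain disjoint embedded disks $D_i'\subset N^+\sm\inte H$ which are bounded by the $L_i'$ and induce the framings~$f_i$.
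  The union $N'$ of $H$ and tubular neighborhoods of the $D_i'$ is a copy of $N(U,L')$ in~$X$.

  We claim that $D_i$ and $D_i'$ are homotopic as maps $(D^2,S^1)\to(X,H)$.
  They differ by the trace of the isotopy, so it suffices to homotope the trace of each step into $H$, rel its boundary.
  For an isotopy in $S^3\sm U$, this is done by projecting the collar to~$\partial H^+$.
  For a simple replacement, the projected trace is a homotopy rel endpoints from $\alpha'$ to $\alpha$ in~$H^+$.
  Lemma~\ref{lemma:replacement}(2) gives another such homotopy, lying in~$H$.
  The 2-handle along $c$ cancels a 1-handle, so $H^+$ is homotopy equivalent to a graph and $\pi_2(H^+)=0$.
  Hence the two homotopies are homotopic rel boundary, which proves the claim.

  By the claim, $\langle\rho,[D_i']\rangle=\rho_i$.
  So Lemma~\ref{lemma:criterion} carries $N'$ to a Stein domain $W$ by an ambient isotopy.
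  The claim also shows that the complex of the presentation $P(U,L)=P(U,L')$ has simple homotopy equivalences to $N$ and to $N'$ which are homotopic as maps into~$X$.
  Therefore $K\simeq N_0\simeq N\simeq N'\cong W$ is a simple homotopy equivalence which is homotopic to $f$ in~$X$.
\end{proof}

\begin{example}
  \label{example:surjectivity}
  Let $X$ be a complex 2-torus blown up at a point.
  Let $e\in\pi_2(X)$ be the class of the exceptional curve, and let $g\in\pi_1(X)$ be nontrivial.
  The equivariant self-intersection of $e+ge$ is $-2-g-g^{-1}\in\Z[\pi_1(X)]$.
  A sphere in a simply connected domain $W\subset X$ has a lift to the universal cover which is disjoint from all its nontrivial translates, so its equivariant self-intersection is an integer.
  Hence no domain homotopy equivalent to $S^2$ carries $e+ge$.
  Thus Theorem~\ref{theorem:surfaces} fails without the hypothesis on fundamental groups.
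\end{example}

\end{document}
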